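\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\boldsymbol 1}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CW}{{\mathcal W}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short construction of a prime system with many self-joinings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chaika and Kra that a rigid rank 1 transformation can be prime while having a Poulsen simplex of self-joinings and a non-product ergodic self-joining that is not a distal extension. The example is a variant of Katok's map, defined by a single cutting and stacking rule. The non-distal self-joining we obtain is relatively weakly mixing.
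\end{abstract}

\maketitle

\section{Introduction}

How many self-joinings can a system without factors have? Let $(Y,\CB,\nu,T)$ be an invertible measure preserving system on a non-atomic Lebesgue probability space. It is \emph{prime} if each of its factor maps either has a one point image or is an isomorphism. A \emph{self-joining} is a $T\times T$ invariant measure on $Y\times Y$ both of whose marginals are $\nu$. Each factor gives a self-joining, and so the usual way to exclude factors is to show that self-joinings are scarce. Chaika and Kra~\cite[Theorem 1.1]{CK} proved that scarcity is not necessary. We give a new proof of their theorem:

\begin{thm}\label{thm:main}
There is a rank 1, rigid, prime system $(Y,\CB,\nu,T)$ with the following two properties.
\begin{enumerate}
\item For some ergodic self-joining $\eta\neq\nu\times\nu$, the system $(Y\times Y,\CB\times\CB,\eta,T\times T)$ is not a distal extension of $(Y,\CB,\nu,T)$.
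\item The self-joinings form a Poulsen simplex, that is, a metrizable simplex with more than one point whose extreme points are dense.
\end{enumerate}
\end{thm}

Our example is built by repeating one step: cut a tower of height $h$ into $2h+1$ columns, put one spacer over each of the last $h$ columns, and stack. The proof uses only the ergodic theorems, the Borel--Cantelli Lemma, the Baire Category Theorem, and the textbook facts recalled in Section~\ref{sec:def}. It gives somewhat more than is stated, since $\eta$ is a proper relatively weakly mixing extension of $Y$. The system is different from the one in~\cite{CK}, and we make no claim about that particular map.

\subsection{Context of the result}
Rudolph~\cite{Rudolph} obtained prime systems from minimal self-joinings. Veech~\cite{Veech} described the factors of a simple system in terms of compact subgroups of its centralizer, and del Junco and Rudolph~\cite{dJR} used this to build a rigid prime system of rank 1. At the other extreme, the self-joinings form a Poulsen simplex for a generic transformation, by King~\cite{KingFlat}, and for almost every exchange of three intervals, by Chaika and Eskin~\cite{CE}.

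To combine the two behaviors, Chaika and Kra induce an odometer on a set whose definition interleaves several kinds of stages. Their non-distal joining comes from an inductive scheme built on~\cite{CE}, together with a quantitative obstruction to isometric extensions. For primeness, they approximate the projection onto a factor by averages of powers of $T$, reduce large powers to smaller ones while keeping track of the errors, and analyze a high power of the projection in three cases, one of which uses a central limit theorem. Chaika and Robertson~\cite{CR} later used a related reduction to construct a mildly mixing rank 1 system without minimal self-joinings. That system is prime by King's work~\cite{King}, but it is not rigid. We know of no earlier proof of Theorem~\ref{thm:main} other than the one in~\cite{CK}.

Several of our ingredients are borrowed. Putting a spacer over each column in the second half of a tower defines Katok's map (see~\cite{Katok} and~\cite[Section 1.4.3]{Ferenczi}, and see~\cite{ELR} for weak limits of its powers), and stages of this kind also occur in~\cite{CK}. We only adjust the number of columns so that the two halves have equal height. The times $a+(a-b)h$, at which a power of $T$ imitates $T^a$ on one half and $T^b$ on the other, are taken from~\cite{CK}, and the idea of switching repeatedly to produce an ergodic limit is from~\cite{CE}. Lemma~\ref{lem:halves} is the generic point argument of del Junco, Rahe, and Swanson~\cite{dJRS}. Approximating a joining by reading off differences of levels, as we do in Proposition~\ref{prop:poulsen}, follows~\cite{KingFlat, CE}. A category argument for relative weak mixing, in the space of extensions of a given system, appears in~\cite{GW}.

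\subsection{A brief outline of the paper}
Section~\ref{sec:def} fixes terminology and Section~\ref{sec:construction} defines the system. In Section~\ref{sec:joinings}, we prove everything except primeness. There the inductive scheme and the obstruction of~\cite{CK} are replaced by one observation: a small perturbation in the strong operator topology halves a variance that measures the failure of relative weak mixing.

Primeness is proved in Sections~\ref{sec:coding} and~\ref{sec:prime}. Two points in the same fiber of a non-trivial factor lie in the same half of every sufficiently tall tower. We deduce that, given one of the points, the other is about as likely to lie above it as below it in a tall tower. This is impossible unless the fiber is concentrated on one level, since the lowest points of a fiber see the rest of it above them. This use of the order of the levels replaces both the reduction procedure and the three cases of~\cite{CK}. Its role is similar to that of the absence of compact subgroups in~\cite{dJR}.

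\section{Definitions and notation}\label{sec:def}

\subsection{Systems and joinings}
Let $(Y,\CB,\nu,T)$ be invertible and ergodic. Functions are real valued, null sets are ignored, and $Uf=f\circ T$. The facts in this subsection can be found in~\cite[Chapter 6]{Glasner}.

Let $\CJ$ be the set of self-joinings, where $\lambda_k\to\lambda$ means that $\lambda_k(A\times A')\to\lambda(A\times A')$ for all $A,A'\in\CB$. Since the marginals are fixed, it suffices to check this for $A,A'$ in a dense subset of the measure algebra. The space $\CJ$ is a compact metrizable simplex whose extreme points are the ergodic self-joinings, and almost every ergodic component of a self-joining is a self-joining. The \emph{off diagonal joining} $J(a)$ is the image of $\nu$ under $x\mapsto(x,T^ax)$. It is ergodic.

A \emph{Markov operator} is a positive operator on $L^2(\nu)$ that fixes the constants, preserves integrals, and commutes with $U$. Such operators are contractions. If $\lambda=\int\delta_x\times\lambda_x\,d\nu(x)$ is a self-joining, then $P_\lambda f(x)=\int f\,d\lambda_x$ defines a Markov operator, and every Markov operator arises from exactly one self-joining in this way. For example, $P_{J(a)}=U^a$. A strong limit of Markov operators is a Markov operator. Thus the strong operator topology on them is given by the complete metric $\sum_i2^{-i}\|Pf_i-Qf_i\|_2$, where $(f_i)$ is an orthonormal basis.

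\subsection{Rank one and rigidity}
A \emph{tower} of height $h$ is a union of disjoint sets $B,TB,\ldots,T^{h-1}B$, called its \emph{levels}. The system is \emph{rank 1} if there is a sequence of towers such that every measurable set is approximated arbitrarily well, as $n\to\infty$, by unions of levels of the $n$th tower. Rank 1 systems are ergodic (see~\cite{Ferenczi}). The system is \emph{rigid} if there are integers $m_j\to\infty$ such that $\nu(A\cap T^{-m_j}A)\to\nu(A)$ for all $A\in\CB$.

\subsection{Distal extensions}
An \emph{isometric extension} of $(Y,\nu,T)$ is a system
$$(Y\times G/H,\ \nu\times m,\ (x,u)\mapsto(Tx,\phi(x)u)),$$
where $H$ is a closed subgroup of a compact metrizable group $G$, the measure $m$ is the invariant probability on $G/H$, and $\phi\colon Y\to G$ is measurable. An ergodic extension is \emph{distal} if it is reached from the base by a sequence of isometric extensions indexed by a countable ordinal, taking inverse limits at limit ordinals~\cite{Zimmer}.

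We view a self-joining $\lambda$ as an extension of its first coordinate (for the second coordinate, see Remark~\ref{rem:residual}). Its \emph{relative square} is the measure $\hat\lambda=\int\delta_x\times\lambda_x\times\lambda_x\,d\nu(x)$ on $Y^3$. For bounded $f,g,g'$, we have
\begin{equation}\label{eq:square}
\int f\otimes g\otimes g'\,d\hat\lambda=\int f\cdot P_\lambda g\cdot P_\lambda g'\,d\nu.
\end{equation}
We say $\lambda$ is \emph{relatively weakly mixing} if $\hat\lambda$ is ergodic for $T\times T\times T$. We include the proof of a standard fact:

\begin{lem}\label{lem:not-distal}
If $\eta\in\CJ$ is relatively weakly mixing and $\|P_\eta f\|_2<\|f\|_2$ for some $f\in L^2(\nu)$, then $\eta$ is ergodic and is not a distal extension of $(Y,\nu,T)$.
\end{lem}

\begin{proof}
The measure $\eta$ is ergodic because it is a projection of $\hat\eta$. The inequality says that $f(y)$ is not $\eta$-almost everywhere a function of $x$, and so the extension is proper. If it were distal, the first term of its defining sequence that differs from $Y$ would be an isometric extension $Y\times G/H$ with $H\neq G$. Write the factor map onto this term as $(x,y)\mapsto(x,\theta(x,y))$, and let $d$ be a $G$-invariant metric on $G/H$. The function $d(\theta(x,y),\theta(x,y'))$ on $(Y^3,\hat\eta)$ is invariant. It has the distribution of $d$ under the fully supported measure $m\times m$, and so it is not constant. This contradicts the ergodicity of $\hat\eta$.
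\end{proof}

\section{Construction of the system}\label{sec:construction}

\subsection{Definition of the transformation $T$}
Start with a tower $C_1$ consisting of $h_1=2$ intervals of equal length. Given the tower $C_n$ of height $h_n$, cut it into $2h_n+1$ columns of equal width, put one new interval (a \emph{spacer}) on top of each of the last $h_n$ columns, and stack the columns in order. The result is $C_{n+1}$, whose height is
$$h_{n+1}=(h_n+1)h_n+h_n(h_n+1).$$
Thus the \emph{lower half} of $C_{n+1}$, meaning its first $h_{n+1}/2$ levels, consists of $h_n+1$ columns of $C_n$. The \emph{upper half} consists of $h_n$ columns of $C_n$, each followed by a spacer.

The $n$th step multiplies the total length by $1+1/(2h_n+1)$, and $\sum_n1/h_n<\infty$. Hence $Y=\bigcup_nC_n$ has finite length. Let $\nu$ be normalized Lebesgue measure on $Y$, and let $T$ be the map that translates each level of each tower, other than the top one, to the next level. Then $(Y,\nu,T)$ is an invertible rank 1 system, and in particular it is ergodic. We fix this system for the rest of the paper.

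\begin{notation*}
Let $B_n$ be the base of $C_n$. Set $\ell_n(x)=i$ if $x\in T^iB_n$ with $0\leq i<h_n$, and set $\ell_n(x)=h_n$ if $x\notin C_n$. Let $e_n$ be the indicator function of the upper half of $C_{n+1}$.
\end{notation*}

Since $h_{n+1}/2$ is a multiple of $h_n+1$, the construction is summarized by the formula
\begin{equation}\label{eq:mod}
\ell_n(x)=\ell_{n+1}(x)\bmod\bigl(h_n+e_n(x)\bigr)\qquad\text{for }x\in C_{n+1},
\end{equation}
where the right hand side is the least non-negative residue.

A \emph{cylinder function} is a function of $\ell_m$ for some $m$. It is then also a function of $\ell_n$ for every $n\geq m$. A \emph{cylinder} is a set whose indicator is a cylinder function. The cylinders form a countable algebra that is dense in $\CB$.

\subsection{The behavior of orbits}
On the time scale $h_n$, an orbit looks periodic, with period $h_n$ or $h_n+1$ according to the value of $e_n$.

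\begin{lem}\label{lem:periodic}
For almost every $x$ and every $K\in\N$, the following holds for all sufficiently large $n$: if $|i|\leq Kh_n$, then
$$\ell_{n+1}(T^ix)=\ell_{n+1}(x)+i\quad\text{and}\quad \ell_n(T^ix)=(\ell_n(x)+i)\bmod\bigl(h_n+e_n(x)\bigr).$$
\end{lem}

\begin{proof}
The first and last $Kh_n$ levels of the two halves of $C_{n+1}$ have total measure at most $4Kh_n/h_{n+1}=2K/(h_n+1)$, which is summable. By the Borel--Cantelli Lemma, for almost every $x$ and all large $n$, the point $x$ lies in $C_{n+1}$ and avoids these levels. The points $T^ix$ with $|i|\leq Kh_n$ are then reached by moving up or down within one half of $C_{n+1}$. This gives the first formula, and the second follows from~\eqref{eq:mod}.
\end{proof}

For $a,b\in\Z$, set $m_n(a,b)=a+(a-b)h_n$.

\begin{lem}\label{lem:switch}
Let $f,g,g'$ be cylinder functions and let $a,b,a',b'\in\Z$. For almost every $x$ and all sufficiently large $n$ (depending on $x$),
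\begin{equation}\label{eq:switch}
U^{m_n(a,b)}g(x)=(1-e_n(x))\,U^ag(x)+e_n(x)\,U^bg(x).
\end{equation}
Furthermore, the function $\Phi(a,a')=\int f\cdot U^ag\cdot U^{a'}g'\,d\nu$ satisfies
\begin{equation}\label{eq:average}
\lim_{n\to\infty}\Phi\bigl(m_n(a,b),m_n(a',b')\bigr)=\tfrac12\Phi(a,a')+\tfrac12\Phi(b,b').
\end{equation}
\end{lem}

\begin{proof}
The integer $m_n(a,b)$ is congruent to $a$ modulo $h_n$ and to $b$ modulo $h_n+1$, and so~\eqref{eq:switch} follows from Lemma~\ref{lem:periodic}. Since $e_n$ takes only the values $0$ and $1$, bounded convergence now gives
$$\Phi\bigl(m_n(a,b),m_n(a',b')\bigr)=\int f\cdot\Bigl((1-e_n)\,U^ag\cdot U^{a'}g'+e_n\,U^bg\cdot U^{b'}g'\Bigr)d\nu+o(1).$$
It remains to see that $e_n\to\frac12$ weakly in $L^2(\nu)$. As $\|Ue_n-e_n\|_2^2\leq2/h_{n+1}$, any weak limit point of $(e_n)$ is invariant, and hence constant. The constant is $\lim_n\int e_n\,d\nu=\frac12$.
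\end{proof}

\section{Joinings}\label{sec:joinings}

We first use Lemma~\ref{lem:switch} to produce the joining $\eta$. We then prove a constraint satisfied by all non-product ergodic self-joinings, which is used both for the Poulsen property and for primeness.

\subsection{A self-joining that is not a distal extension}

\begin{thm}\label{thm:joining}
There is an ergodic self-joining $\eta\neq\nu\times\nu$ that is relatively weakly mixing and is not a distal extension of $(Y,\nu,T)$.
\end{thm}

Let $\CK_0$ be the set of finite convex combinations of the operators $U^a$, $a\in\Z$, and let $\CK$ be its closure in the strong operator topology. Thus $\CK$ is a complete metric space of Markov operators.

\begin{prop}\label{prop:residual}
The set of $P_\lambda\in\CK$ such that $\lambda$ is relatively weakly mixing is residual in $\CK$.
\end{prop}

\begin{proof}
Fix $F=f\otimes g\otimes g'$, where $f,g,g'$ are indicators of cylinders, and let $F_M=\frac1M\sum_{i=0}^{M-1}F\circ(T\times T\times T)^i$. For $P=P_\lambda\in\CK$, let $V(P)$ be the variance, with respect to $\hat\lambda$, of the conditional expectation of $F$ on the invariant $\sigma$-algebra. Each $F_M$ has this same conditional expectation, and conditioning does not increase variance. So by the Mean Ergodic Theorem,
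$$V(P)=\lim_{M\to\infty}\Var_{\hat\lambda}(F_M)=\inf_M\Var_{\hat\lambda}(F_M).$$
Both $F_M$ and $F_M^2$ are finite sums of tensor products of bounded functions, and so $\Var_{\hat\lambda}(F_M)$ is a continuous function of $P$ by~\eqref{eq:square}. Therefore the set $\{V<\varepsilon\}$ is open for every $\varepsilon>0$. We claim that it is also dense.

Let $P=P_\lambda=\sum_ap_aU^a\in\CK_0$. Then $\hat\lambda$ is the average, with weights $p_ap_{a'}$, of the images of $\nu$ under the maps $x\mapsto(x,T^ax,T^{a'}x)$. Each image is ergodic and gives $F$ the integral $\Phi(a,a')$ of Lemma~\ref{lem:switch}. Thus, if $\alpha,\alpha',\beta,\beta'$ are independent random integers with distribution $(p_a)$, then
$$V(P)=\Var\Phi(\alpha,\alpha').$$
Set $P_n=\sum_{a,b}p_ap_bU^{m_n(a,b)}\in\CK_0$. Averaging~\eqref{eq:switch} over $a$ and $b$ shows that for any cylinder function $u$ and almost every $x$, we have $P_nu(x)=Pu(x)$ for all large $n$. By bounded convergence and density, $P_n\to P$ strongly. On the other hand, by~\eqref{eq:average} and independence,
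\begin{align*}
V(P_n)&=\Var\Phi\bigl(m_n(\alpha,\beta),m_n(\alpha',\beta')\bigr)\\
&\longrightarrow\Var\bigl(\tfrac12\Phi(\alpha,\alpha')+\tfrac12\Phi(\beta,\beta')\bigr)=\tfrac12V(P).
\end{align*}
Hence for any non-empty open set $\mathcal O\subset\CK$, the infimum $c$ of $V$ on $\mathcal O\cap\CK_0$ satisfies $c\leq c/2$. So $c=0$, proving the claim.

There are countably many choices of $F$, and so for a residual set of $P_\lambda\in\CK$ all the corresponding variances vanish. These functions $F$ span a dense subspace of $L^2(\hat\lambda)$, and it follows that $\hat\lambda$ is ergodic for every such $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joining}]
Let $t=\nu(B_1)$ and $f=\one_{B_1}-t$. Since $B_1\cap TB_1=\emptyset$ and $0<t<\frac12$, the number $\|\frac12(f+Uf)\|_2^2=\frac12t(1-2t)$ lies strictly between $0$ and $\|f\|_2^2=t(1-t)$. Thus the open set
$$\{P\in\CK\colon 0<\|Pf\|_2<\|f\|_2\}$$
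is non-empty. By Proposition~\ref{prop:residual} and the Baire Category Theorem, it contains $P_\eta$ for some relatively weakly mixing $\eta$. As $\int f\,d\nu=0$ and $P_\eta f\neq0$, we have $\eta\neq\nu\times\nu$. Lemma~\ref{lem:not-distal} gives the remaining assertions.
\end{proof}

\subsection{Typical pairs lie in the same half}
Let $H_n$ be the set of pairs $(x,y)$ such that $x$ and $y$ both lie in the lower half of $C_n$ or both lie in the upper half of $C_n$, and set
$$G_N=\bigcap_{n\geq N}H_n.$$

\begin{lem}\label{lem:halves}
If $\lambda\neq\nu\times\nu$ is an ergodic self-joining, then $\lambda(G_N)\to1$ as $N\to\infty$.
\end{lem}

\begin{proof}
Suppose not. Every point lies in $C_n$ for all large $n$, and so there is a set of pairs of positive $\lambda$-measure for which $e_n(x)\neq e_n(y)$ infinitely often. Choose such a pair so that $x$ and $y$ satisfy Lemma~\ref{lem:periodic}, and so that $(x,y)$ satisfies the Pointwise Ergodic Theorem for all sets $T^jA\times T^kA'$ with $A,A'$ cylinders and $j,k\in\Z$. Exchanging the coordinates if necessary, we may assume that $e_n(x)=0$ and $e_n(y)=1$ for infinitely many $n$.

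Let $A,A'$ be cylinders. For all large $n$ of this kind, Lemma~\ref{lem:periodic} gives
$$\frac1{h_n}\sum_{i=0}^{h_n-1}\one_A(T^ix)\one_{A'}(T^iy)=\frac1{h_n}\sum_{i=h_n}^{2h_n-1}\one_A(T^ix)\one_{A'}(T^{i+1}y).$$
The right hand side is twice an ergodic average of length $2h_n$ minus one of length $h_n$. Passing to the limit, $\lambda(A\times A')=\lambda(A\times T^{-1}A')$. By density, this holds for all $A,A'\in\CB$. Then by the Mean Ergodic Theorem for $T$,
$$\lambda(A\times A')=\frac1M\sum_{k=0}^{M-1}\lambda(A\times T^{-k}A')\longrightarrow\nu(A)\nu(A'),$$
which contradicts $\lambda\neq\nu\times\nu$.
\end{proof}

\subsection{Poulsen simplex and rigidity}

\begin{prop}\label{prop:poulsen}
The off diagonal joinings are dense in $\CJ$. In particular, $\CJ$ is a Poulsen simplex.
\end{prop}

\begin{proof}
Let $\CW$ be the closure of $\{J(a)\colon a\in\Z\}$. Taking $g'=1$ in~\eqref{eq:average} shows that $\frac12(J(a)+J(b))\in\CW$ for all $a,b$. Passing to limits, $\CW$ contains the midpoint of any two of its points, and so it is convex. It contains $\nu\times\nu=\lim_M\frac1M\sum_{a=1}^MJ(a)$. By the Krein--Milman Theorem, it suffices to show that $\CW$ contains each ergodic self-joining $\lambda\neq\nu\times\nu$.

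Set $\varepsilon_n=1-\lambda(H_n)$, which tends to $0$ by Lemma~\ref{lem:halves}. In what follows, $d$ ranges over the integers with $|d|<h_n/2$. Consider the rectangles
$$T^iB_n\times T^{i+d}B_n\qquad\text{with }0\leq i<h_n\text{ and }0\leq i+d<h_n.$$
They are pairwise disjoint and cover $H_n$. For each $d$ there are $h_n-|d|$ of them, and by invariance these have a common $\lambda$-measure $q_n(d)$. Exactly $|d|$ of them are disjoint from $H_n$, and the others are contained in $H_n$. Hence
\begin{equation}\label{eq:moment}
\sum_d|d|\,q_n(d)\leq\varepsilon_n\qquad\text{and}\qquad\sum_d(h_n-2|d|)\,q_n(d)=1-\varepsilon_n.
\end{equation}
Since $h_n\nu(B_n)\to1$, it follows that the total mass of
$$\sigma_n=\sum_d\frac{q_n(d)}{\nu(B_n)}\,J(d)$$
tends to $1$.

Let $A,A'$ be unions of levels of some $C_m$, and let $n\geq m$. Each of the rectangles above is either contained in $A\times A'$ or disjoint from it. Let $c_n(d)$ be the number with difference $d$ that are contained in it. Then
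\begin{gather*}
0\leq\lambda(A\times A')-\sum_dc_n(d)q_n(d)\leq\varepsilon_n,\\
0\leq J(d)(A\times A')-c_n(d)\nu(B_n)\leq|d|\,\nu(B_n).
\end{gather*}
Together with~\eqref{eq:moment}, these give $|\sigma_n(A\times A')-\lambda(A\times A')|\leq\varepsilon_n$. So the measures $\sigma_n/\sigma_n(Y\times Y)$, which lie in $\CW$, converge to $\lambda$.
\end{proof}

\begin{cor}\label{cor:rigid}
The system $(Y,\nu,T)$ is rigid.
\end{cor}

\begin{proof}
The convex set $\CJ$ has more than one point, and so it has no isolated points. By Proposition~\ref{prop:poulsen}, there are integers $m_j$ with $|m_j|\to\infty$ and $J(m_j)\to J(0)$. For every $A\in\CB$, we then have $\nu(A\cap T^{-|m_j|}A)=J(m_j)(A\times A)\to\nu(A)$.
\end{proof}

\section{Coding of pairs}\label{sec:coding}

We describe the relative position of two points in the tower $C_n$ by
$$D_n(x,y)=\ell_n(y)-\ell_n(x)\qquad\text{and}\qquad s_n(x,y)=\sgn D_n(x,y),$$
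where $\sgn0=0$. This section shows that, for a symmetric joining that is concentrated on $G_N$, knowing $x$ does not help to guess the sign $s_N(x,y)$. The reason is that the only useful information about $x$ is the sequence $(e_n(x))_{n\geq N}$. The point $y$ has the same sequence, while exchanging $x$ and $y$ reverses the sign.

\subsection{Recovering one scale from the next}

\begin{lem}\label{lem:coding}
Let $(x,y)$ and $(x',y')$ lie in $G_N$. If $e_n(x)=e_n(x')$ for all $n\geq N$ and $D_n(x,y)=D_n(x',y')$ for all sufficiently large $n$, then $D_N(x,y)=D_N(x',y')$.
\end{lem}

\begin{proof}
Let $n\geq N$. Since $(x,y)\in H_n$, we have $|D_n(x,y)|<h_n/2$. Since $(x,y)\in H_{n+1}$, both points lie in $C_{n+1}$ and $e_n(x)=e_n(y)$, and so~\eqref{eq:mod} gives
$$D_n(x,y)\equiv D_{n+1}(x,y)\pmod{h_n+e_n(x)}.$$
A residue class modulo $h_n$ or $h_n+1$ meets the interval $(-h_n/2,h_n/2)$ at most once. Thus on $G_N$, the value of $D_n$ is determined by $D_{n+1}$ and $e_n(x)$. The lemma follows by downward induction on $n$.
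\end{proof}

\subsection{The order of a pair cannot be predicted}
A self-joining is \emph{symmetric} if it is invariant under $(x,y)\mapsto(y,x)$.

\begin{prop}\label{prop:sign}
If $\lambda$ is a symmetric self-joining, $N\in\N$, and $v\colon Y\to[-1,1]$ is measurable, then
$$\int s_N(x,y)\,v(x)\,d\lambda\leq5\bigl(1-\lambda(G_N)\bigr).$$
\end{prop}

\begin{proof}
Write $s=s_N$ and $\delta=1-\lambda(G_N)$. Approximating in $L^1(\nu)$, we may assume that $v$ is a function of $\ell_L$ for some $L>N$. The vector $(e_N,\ldots,e_{L-1})$ is constant on each level of $C_L$, and we call its value the \emph{label} of the level. Let $\Gamma$ be the group of those permutations of the indices $0,\ldots,h_L-1$ of the levels that preserve labels.

For $\gamma\in\Gamma$, set $t(x)=\gamma(\ell_L(x))-\ell_L(x)$ if $x\in C_L$ and $t(x)=0$ otherwise, and define
$$\gamma x=T^{t(x)}x\qquad\text{and}\qquad S_\gamma(x,y)=(T^{t(x)}x,T^{t(x)}y).$$
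The map $S_\gamma$ preserves $\lambda$, because it carries each set $T^iB_L\times Y$ onto $T^{\gamma(i)}B_L\times Y$ by a power of $T\times T$ and is the identity off $C_L\times Y$.

We check the hypotheses of Lemma~\ref{lem:coding} for the pairs $(x,y)$ and $S_\gamma(x,y)$. First, $e_n(\gamma x)=e_n(x)$ for all $n\geq N$. This is clear if $x\notin C_L$. If $x\in C_L$, it holds for $n<L$ by the definition of $\Gamma$. For $n\geq L$, the points $x$ and $\gamma x$ belong to one orbit segment running from the bottom to the top of $C_L$. Such a segment lies in a single one of the columns into which $C_n$ is cut, and hence in a single half of $C_{n+1}$. Second, $t$ is bounded, and so by the first formula of Lemma~\ref{lem:periodic}, for $\lambda$-almost every $(x,y)$ we have $D_n(S_\gamma(x,y))=D_n(x,y)$ for all large $n$.

It follows that $s\circ S_\gamma=s$ almost everywhere on $G_N\cap S_\gamma^{-1}G_N$, a set of measure at least $1-2\delta$. Therefore
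$$\int s(x,y)\,v(x)\,d\lambda=\int s(S_\gamma(x,y))\,v(\gamma x)\,d\lambda\leq\int s(x,y)\,v(\gamma x)\,d\lambda+4\delta.$$
Averaging over $\Gamma$ and setting $\bar v(x)=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}v(\gamma x)$, we obtain
$$\int s(x,y)\,v(x)\,d\lambda\leq\int s(x,y)\,\bar v(x)\,d\lambda+4\delta.$$
On $C_L$, the value of $\bar v$ depends only on the label. If $(x,y)\in G_N$, then $x$ and $y$ lie in levels of $C_L$ with the same label, and so $\bar v(x)=\bar v(y)$. Since $\lambda$ is symmetric and $s(y,x)=-s(x,y)$,
\[
\int s(x,y)\,\bar v(x)\,d\lambda=\frac12\int s(x,y)\bigl(\bar v(x)-\bar v(y)\bigr)\,d\lambda\leq\delta.\qedhere
\]
\end{proof}

\section{The behavior of a factor}\label{sec:prime}

\begin{thm}\label{thm:prime}
Every factor map of $(Y,\nu,T)$ either has a one point image or is an isomorphism.
\end{thm}

We compare Proposition~\ref{prop:sign} with an identity for three points $x,y,w$:
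\begin{multline}\label{eq:three}
s_N(x,y)s_N(x,w)+s_N(y,w)s_N(y,x)+s_N(w,x)s_N(w,y)\\
=\begin{cases}0&\text{if }\ell_N(x)=\ell_N(y)=\ell_N(w),\\1&\text{otherwise.}\end{cases}
\end{multline}
Indeed, if the three values of $\ell_N$ are distinct, then the terms based at the lowest and highest points equal $1$ and the remaining term equals $-1$. If exactly two values coincide, then the term based at the third point equals $1$ and the other terms vanish.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $\pi\colon(Y,\nu)\to(Z,\rho)$ be a factor map and let $\CF\subset\CB$ be the corresponding $\sigma$-algebra. Then $T^{-1}\CF=\CF$, even if the factor is not assumed to be invertible: for $A\in\CF$, the sets $T^{1-m_j}A\in\CF$ converge to $TA$ along a rigidity sequence $(m_j)$ given by Corollary~\ref{cor:rigid}. Assume that $\CF$ contains a set $E$ with $0<\nu(E)<1$. We show that $\CF=\CB$.

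Disintegrate $\nu=\int\nu_z\,d\rho(z)$ over $\pi$, and define
$$\lambda=\int\nu_z\times\nu_z\,d\rho(z)\qquad\text{and}\qquad\tau=\int\nu_z\times\nu_z\times\nu_z\,d\rho(z).$$
Then $\lambda$ is a symmetric self-joining with $\lambda(E\times E^c)=0$. Almost every ergodic component of $\lambda$ also gives measure zero to $E\times E^c$, and so is different from $\nu\times\nu$. Applying Lemma~\ref{lem:halves} to the components and integrating, we see that $\delta_N=1-\lambda(G_N)$ tends to $0$.

Apply Proposition~\ref{prop:sign} to the function $v(x)=\int s_N(x,w)\,d\nu_{\pi(x)}(w)$. This gives
$$\int s_N(x,y)s_N(x,w)\,d\tau(x,y,w)=\int s_N(x,y)\,v(x)\,d\lambda\leq5\delta_N.$$
As $\tau$ is invariant under permutations of the coordinates, the three terms on the left of~\eqref{eq:three} have the same integral. Integrating~\eqref{eq:three} therefore yields
$$\lambda\bigl(\{(x,y)\colon\ell_N(x)\neq\ell_N(y)\}\bigr)\leq15\delta_N.$$
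If $A$ is a cylinder, then $A\times A^c$ is contained in the set on the left for all large $N$. Hence
$$\|\one_A-\E(\one_A\mid\CF)\|_2^2=\int\nu_z(A)\bigl(1-\nu_z(A)\bigr)\,d\rho(z)=\lambda(A\times A^c)=0.$$
Thus $\CF$ contains every cylinder, and so $\CF=\CB$ and $\pi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The system of Section~\ref{sec:construction} is rank 1 by construction, rigid by Corollary~\ref{cor:rigid}, and prime by Theorem~\ref{thm:prime}. Theorem~\ref{thm:joining} provides the joining $\eta$, and Proposition~\ref{prop:poulsen} shows that the self-joinings form a Poulsen simplex.
\end{proof}

\end{document}
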